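\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rs}{\rho^{\natural}}
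\newcommand{\Rr}{\mathcal{R}(\rho_0)}
\newcommand{\Kr}{\mathcal{K}(\rho_0)}
\newcommand{\Hy}{\mathscr{H}}
\newcommand{\KE}{\mathrm{KE}}
\newcommand{\APE}{\mathrm{APE}}

\title{\bfseries A short proof of global well-posedness and hydrostatic relaxation for two-dimensional inhomogeneous viscous flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Wang proved that the two-dimensional inhomogeneous incompressible Navier--Stokes equations with a conservative force have a unique global solution, bounded and continuous in $H^2$, when the initial density is merely bounded above and away from zero. They deduced that the fluid relaxes to hydrostatic equilibria. We give a simpler proof under the same assumptions.

One linear Gronwall inequality leads from the energy identity to all the uniform bounds. The approximate problem is an ordinary differential equation that accepts a measurable density, and weak compactness of the density suffices to pass to the limit. One estimate for difference quotients gives both the continuity and the decay of the time derivative of the velocity. The resulting $H^2$ bound is linear in the initial $H^2$ norm at fixed initial energy.
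\end{abstract}

\section{Introduction}

\subsection{The problem and related results}

A viscous incompressible fluid of variable density fills a bounded domain $\Omega\subset\R^2$ and is acted on by a time-independent potential $f$. Its density $\rho$, velocity $\bu$ and pressure $\Pi$ satisfy
\begin{equation}\label{main}
\begin{cases}
\rho(\bu_t+\bu\cdot\nabla\bu)-\nu\Delta\bu+\nabla\Pi=-\rho\nabla f,\\
\rho_t+\Div(\rho\bu)=0,\qquad \Div\bu=0,\\
\bu|_{\partial\Omega}=\mathbf 0,\qquad(\rho,\bu)|_{t=0}=(\rho_0,\bu_0),
\end{cases}
\end{equation}
with viscosity $\nu>0$. Since the density is not smoothed and the force does not decay, estimates that are uniform in time have to be drawn from the finite total dissipation.

Weak solutions go back to Kazhikhov \cite{Kazhikhov}; see Lions \cite{Lions}. Strong solutions with regular density were constructed by Ladyzhenskaya and Solonnikov \cite{LS} and, with vacuum, by Choe and Kim \cite{CK} and Li \cite{Li}. For densities that are only bounded, the unforced problem was treated by Danchin and Mucha \cite{DM13,DM19}, by Paicu, Zhang and Zhang \cite{PZZ} and by Hao, Shao, Wei and Zhang \cite{HSWZ}. H.~Wang \cite{HW} recently reached $L^2$ velocities in bounded domains, using Hardy--BMO duality and Green function estimates. With gravity, velocity decay for the nondiffusive Boussinesq system was studied in \cite{DWZZ,KMZ}. F.~Jiang and Zheng \cite{JZ} proved stability of nonincreasing profiles for the three-dimensional version of \eqref{main} with small data.

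The closest work is that of S.~Jiang and Q.~Wang \cite{JW}, who treat \eqref{main} for large data and bounded density. Their proof has the following steps. They smooth the density and estimate $\norm{\nabla\bu}$ with the help of a corrector for the force. This estimate is needed to close a quadratic differential inequality for $\norm{\sqrt\rho\,\bu_t}^2$. They then obtain strong convergence of the approximate densities by renormalization \cite{DL}, and strong convergence of the approximate time derivatives by a second compactness argument. Continuity in time comes from a weighted chain rule and a choice of Lebesgue times. We prove the same theorem without any of these steps, by making three changes.

\begin{enumerate}[(i)]
\item \emph{A linear inequality.} The quantity $Z=1+\norm{\sqrt\rho\,\bu_t}^2+\norm{\nabla\bu}^4$ satisfies
\[
Z'+\nu\norm{\nabla\bu_t}^2\le K\norm{\nabla\bu}^2Z .
\]
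The coefficient is integrable on $(0,\infty)$ by the energy identity alone (Lemma~\ref{lem:Z}).
\item \emph{No regularization of the density.} We use the flow map as an unknown in the Galerkin system. The initial density is then a fixed weight in an autonomous ordinary differential equation (Lemma~\ref{lem:ode}). Neither the densities nor the time derivatives need to converge strongly.
\item \emph{Continuity from boundedness.} The time difference quotients of $\bu$ converge in $L^2_tH^1_x$ and solve a linear equation with bounded right-hand side. This makes them Cauchy in $C_tL^2_x$. The same estimate shows that $\bu_t\to0$ at large times.
\end{enumerate}

Several ingredients are borrowed. For constant density, passing directly from the energy to the time derivative is Ladyzhenskaya's method \cite{Lady}. Approximating the velocity while transporting the density exactly is the classical semi-Galerkin scheme \cite{Kazhikhov,Li}, and the Lagrangian view of rough densities is that of \cite{DM13}. Point (iii) adapts the usual proof of $L^2(V)\cap H^1(V')\subset C(H)$ \cite{Temam}. The uniqueness proof is the $W^{-1,4}$ duality argument of \cite{CSV,HSWZ}, in the form used in \cite{JW}. The interpolation for the strain and the deductions in Section~\ref{sec:relax} also follow \cite{JW}, with some shortcuts.

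\subsection{Assumptions and notation}

We write $\norm\cdot$ for the norm of $L^2(\Omega)$ and $\norm\cdot_p$ for that of $L^p(\Omega)$. Integrals without a domain are over $\Omega$. Let $H$ be the space of solenoidal $L^2$ fields with zero normal trace, $\PP$ the orthogonal projection onto $H$, and $V=H\cap H^1_0$. The spaces $V$, $H^1_0$ and $W^{1,4/3}_0$ carry their gradient norms, with duals $V'$, $H^{-1}$ and $W^{-1,4}$. Also $H^{-2}=(H^2_0)'$ and $\nabla^\perp=(\partial_2,-\partial_1)$. The hypotheses are those of \cite{JW}.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} The domain $\Omega$ is bounded and of class $C^{2,1}$, and $f\in W^{2,\infty}(\Omega)$.
\item\label{A2} The initial density is measurable, and $0<\alpha_1\le\rho_0\le\alpha_2$.
\item\label{A3} The initial velocity lies in $H^2\cap V$.
\item\label{A4} Every level set of $f$ has measure zero.
\end{enumerate}
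The last one enters only Theorem~\ref{thm:lorenz}. Constants $C$ depend on $\alpha_1,\alpha_2,\nu,\Omega,\norm f_{W^{2,\infty}}$ and the exponents at hand. Constants $K$ may also depend on a bound for $\norm{\bu_0}$, and constants $C_0$ on a bound for $\norm{\bu_0}_{H^2}$.

\paragraph{Solutions.} A \emph{solution} is a distributional solution of \eqref{main} such that $\alpha_1\le\rho\le\alpha_2$, $\rho$ is weak-$*$ continuous in time, and
\[
\bu\in L^\infty(0,T;H^2)\cap H^1(0,T;V)\qquad\text{for all }T>0 .
\]
By interpolation, $\bu\in C([0,T];W^{1,4})\subset C([0,T]\times\overline\Omega)$. Uniqueness is proved in this whole class.

\paragraph{Energy and strain.} We put
\[
E(t)=\int\rho\Big(\frac12|\bu|^2+f\Big),\qquad \KE_0=\frac12\int\rho_0|\bu_0|^2,\qquad \Lambda(T)=\int_0^T\norm{\nabla\bu}_\infty\,dt .
\]

\paragraph{Hydrostatic densities and rearrangements.} A density is hydrostatic if it belongs to $\Hy=\{\sigma\in L^\infty:\PP(\sigma\nabla f)=0\}$. The set of functions equimeasurable with $\rho_0$ is $\Rr$, and its weak-$*$ closure is $\Kr$. Let $\rho_0^*$ be the nonincreasing rearrangement of $\rho_0$ on $[0,|\Omega|]$. The sorted state and the available potential energy of Lorenz \cite{Lorenz} are given by
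\[
\Theta(c)=\rho_0^*\big(|\{f<c\}|\big),\qquad\rs=\Theta(f),\qquad\APE_0=\int(\rho_0-\rs)f .
\]

\subsection{Statement of the main results}

The main result is Theorem~\ref{thm:gwp}, which is \cite[Theorem~1.1]{JW} with the additional estimate \eqref{tame}. We also derive its consequences for relaxation, namely \cite[Proposition~1.2, Theorems~1.3, 1.4 and 1.5(1)--(2)]{JW}. The results of \cite{JW} on rates, mixing costs, stability and spectra are not considered here.

\subsubsection*{A. Well-posedness, decay and hydrostatic limits}

\begin{theorem}\label{thm:gwp}
Under \ref{A1}--\ref{A3}, problem \eqref{main} has exactly one solution $(\rho,\bu,\nabla\Pi)$.
\begin{enumerate}[(1)]
\item The flow $X_t$ of $\bu$ consists of measure-preserving bi-Lipschitz homeomorphisms of $\overline\Omega$, and $\rho(t)=\rho_0\circ X_t^{-1}\in\Rr$. For $1\le p<\infty$, $\rho\in C([0,\infty);L^p)$.
\item One has $\bu\in C([0,\infty);H^2)$ and $\bu_t,\nabla\Pi\in C([0,\infty);L^2)$. For $2\le p<\infty$,
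\begin{equation}\label{uniform}
\sup_{t\ge0}\big(\norm\bu_{H^2}^2+\norm{\bu_t}^2+\norm{\nabla\Pi}^2\big)
+\int_0^\infty\big(\norm{\nabla\bu}^2+\norm{\bu_t}_{H^1}^2+\norm\bu_{W^{1,p}}^p\big)\,dt\le C_0 .
\end{equation}
In addition,
\begin{equation}\label{tame}
\sup_{t\ge0}\big(\norm\bu_{H^2}^2+\norm{\bu_t}^2\big)+\int_0^\infty\norm{\nabla\bu_t}^2\,dt\le K\big(1+\norm{\bu_0}_{H^2}^2\big).
\end{equation}
\item For $2<p<\infty$, $\beta>3/4$ and $T>0$,
\[
\int_0^T\norm\bu_{W^{2,p}}^2\,dt\le C_0(1+T),\qquad\Lambda(T)\le C_0(1+T)^\beta ,
\]
and $\Lambda(T)=o(T^\beta)$ as $T\to\infty$. When $\rho_0\in W^{1,q}$ with $1\le q\le\infty$, one has $\norm{\nabla\rho(t)}_q\le e^{\Lambda(t)}\norm{\nabla\rho_0}_q$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:dep}
Let $(\rho,\bu)$ and $(\tilde\rho,\tilde\bu)$ be solutions with the same potential and with data satisfying \ref{A2}--\ref{A3}. Then $U=\tilde\bu-\bu$ and $d=\tilde\rho-\rho$ satisfy
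\[
\sup_{[0,T]}\big(\norm U^2+\norm d_{W^{-1,4}}^2\big)+\int_0^T\norm{\nabla U}^2\,dt\le C_T\big(\norm{U(0)}^2+\norm{d(0)}_{W^{-1,4}}^2\big),
\]
where $C_T$ is uniform for initial velocities in a bounded subset of $H^2$.
\end{proposition}

\begin{theorem}\label{thm:decay}
For the solution of Theorem~\ref{thm:gwp}, set $\bb=\PP(\rho\nabla f)$, $\bq=\nabla\Pi+\rho\nabla f$ and $J=\Div(\rho\nabla^\perp f)$. All limits below are as $t\to\infty$.
\begin{enumerate}[(1)]
\item $E(t)+\nu\int_0^t\norm{\nabla\bu}^2=E(0)$, and $E(t)$ and $\int\rho(t)f$ have a common limit $E_\infty$.
\item $\bu\to0$ in $L^\infty$ and in $W^{1,p}$ for all $p<\infty$, and $\bu_t\to0$ in $L^2$.
\item $\Delta\bu$, $\bb$ and $\bq$ tend to zero weakly in $L^2$ and strongly in $H^{-1}$. The fields $\nu\PP\Delta\bu-\bb$ and $(\mathbb I-\PP)(\nu\Delta\bu-\bq)$ tend to zero strongly in $L^2$.
\item If one of $\norm\bu_{H^2}$, $\norm{\Delta\bu}$, $\norm\bb$, $\norm\bq$ tends to zero, then all four do.
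\item $\int_0^\infty(\norm\bb_{V'}^2+\norm J_{H^{-2}}^2+\norm\bq_{H^{-1}}^2)\,dt\le C_0$. Hence the set of times with $\norm J_{H^{-2}}>\varepsilon$ has measure at most $C_0\varepsilon^{-2}$, and $\min_{[t,2t]}\norm J_{H^{-2}}=o(t^{-1/2})$.
\item Let $C_1>0$ be a bound for $\norm{\bu_t}$ and $C_P$ the Poincar\'e constant of $H^1_0$. With $\kappa=\nu/(3C_P^2C_1)$ and $m_T=\norm{\bu(T)}$, for all $T,\tau\ge0$,
\begin{align*}
E(T)-E(T+\tau)&\ge\kappa\big[m_T^3-(m_T-C_1\tau)_+^3\big],\\
E(0)-E_\infty&\ge\kappa\big[2m_T^3-(m_T-C_1T)_+^3\big].
\end{align*}
In particular $E(0)-E_\infty\ge\kappa\big(2\sup_Tm_T^3-\norm{\bu_0}^3\big)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:hydro}
For the same solution, define $\mathcal S=\{\sigma\in\Hy\cap\Kr:\int\sigma f=E_\infty\}$.
\begin{enumerate}[(1)]
\item The set $\mathcal S$ is nonempty and weak-$*$ compact. From any $t_n\to\infty$ one can extract a subsequence with $\rho(t_n)\overset*\rightharpoonup\rho_\infty\in\mathcal S$ and $\nabla\Pi(t_n)\rightharpoonup-\rho_\infty\nabla f$ in $L^2$.
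\item The $H^{-1}$ distance from $\rho(t)$ to $\mathcal S$ tends to zero.
\item For a weak limit $\rho_\infty$ of $\rho(t_n)$, the following are equivalent: the convergence is strong in $L^2$; $\norm{\rho_\infty}=\norm{\rho_0}$; $\rho_\infty\in\Rr$.
\item If the density orbit is precompact in $L^2$, then $\dist_{L^2}(\rho(t),\mathcal S\cap\Rr)\to0$, and the four norms in Theorem~\ref{thm:decay}(4) tend to zero.
\item If $f=gx_2$ with $g\ne0$ and the horizontal sections of $\Omega$ are intervals, then the elements of $\Hy$ are functions of $x_2$.
\item Suppose $\Lambda(\infty)<\infty$. Then $X_t$ converges uniformly to a measure-preserving bi-Lipschitz homeomorphism $X_\infty$, and $\rho(t)\to\rho_0\circ X_\infty^{-1}\in\mathcal S\cap\Rr$ in $L^p$ for all $p<\infty$. The conclusions of (4) hold, and $\norm{\nabla\rho(t)}_q$ stays bounded if $\rho_0\in W^{1,q}$. Thus a limit point outside $\Rr$ forces $\Lambda(\infty)=\infty$.
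\item The limit points of $\rho(t)$ form a compact connected subset of $H^{-1}$, and $\mathcal S$ is convex. If $\mathcal S=\{\sigma\}$, then $\rho(t)\to\sigma$ in $H^{-1}$ and weakly in $L^2$, with strong $L^2$ convergence exactly when $\sigma\in\Rr$.
\end{enumerate}
\end{theorem}

\subsubsection*{B. Selection of the limit}

\begin{theorem}\label{thm:lorenz}
Assume \ref{A1}--\ref{A4}. Then $\rs\in\Rr\cap\Hy$.
\begin{enumerate}[(1)]
\item $\int\rho(t)f\ge\int\rs f$ for all $t\ge0$, and $\nu\int_0^\infty\norm{\nabla\bu}^2\,dt\le\KE_0+\APE_0$.
\item The following conditions are equivalent: (a) $\rho(t)\to\rs$ in $L^2$; (b) $\rs$ is a weak-$*$ limit point of $\rho(t)$; (c) $E_\infty=\int\rs f$; (d) the dissipation bound in (1) is an equality. They imply $\norm\bu_{H^2}+\norm{\nabla\Pi+\rho\nabla f}\to0$.
\end{enumerate}
\end{theorem}

\subsection{Proof overview}

We never differentiate the density. It enters only through the transport formula \eqref{T} and through the identity \eqref{diff} for the difference of two solutions. That identity is used three times. An infinitesimal time shift gives the inequality for $Z$, a finite time shift gives continuity of $\bu_t$, and two arbitrary solutions give uniqueness. Theorem~\ref{thm:gwp} relies on no outside results other than Lemmas~\ref{lem:stokes} and~\ref{lem:GN} and textbook analysis.

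\section{Preliminaries}

We recall the regularity theorem for the stationary Stokes system \cite{AG}. The case $k=1$ is where the $C^{2,1}$ boundary is used.

\begin{lemma}\label{lem:stokes}
Let $k\in\{0,1\}$, $2\le p<\infty$ and $\mathbf F\in W^{k,p}$. Suppose that $\bu\in V$ satisfies $\nu\int\nabla\bu:\nabla\bv=\int\mathbf F\cdot\bv$ for all $\bv\in V$. Then $-\nu\Delta\bu+\nabla\Pi=\mathbf F$ for some $\Pi$, and
\[
\norm\bu_{W^{k+2,p}}+\norm{\nabla\Pi}_{W^{k,p}}\le C\norm{\mathbf F}_{W^{k,p}} .
\]
\end{lemma}

Thus the Stokes operator $A=-\PP\Delta$ has domain $H^2\cap V$, on which $\norm\bv_{H^2}\le C\norm{A\bv}$. Let $(\be_j)$ be an orthonormal basis of $H$ made of its eigenfunctions. Since $H^2\subset W^{1,4}$, we have $\be_j\in W^{3,4}\subset C^2(\overline\Omega)$. Let $V_n$ be the span of $\be_1,\dots,\be_n$ and $P_n$ the orthogonal projection onto it. As $P_n$ commutes with $A$, we have $\norm{P_n\bu_0}_{H^2}\le C\norm{\bu_0}_{H^2}$.

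The next inequalities are those of Gagliardo and Nirenberg \cite{Nirenberg}.

\begin{lemma}\label{lem:GN}
For $2<p<\infty$ and $\theta=(p-2)/(2p-2)$,
\[
\norm v_p\le C\norm v^{2/p}\norm v_{H^1}^{1-2/p},\qquad
\norm v_\infty^2\le C\norm v\norm v_{H^2},\qquad
\norm v_\infty\le C\norm v^\theta\norm v_{W^{1,p}}^{1-\theta}.
\]
\end{lemma}

Call $(\rho,\bu)$ a \emph{transport pair} if $\bu$ is continuous on $[0,T]\times\overline\Omega$ and zero on $\partial\Omega$, and $\rho$ is a bounded, weak-$*$ continuous distributional solution of $\rho_t+\Div(\rho\bu)=0$.

\begin{lemma}\label{lem:T}
For a transport pair and $\varphi\in W^{1,1}((0,T)\times\Omega)$, the function $\int\rho\varphi$ is absolutely continuous, and
\begin{equation}\label{T}
\frac d{dt}\int\rho\varphi=\int\rho\,(\varphi_t+\bu\cdot\nabla\varphi).
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in C^1([0,T]\times\overline\Omega)$, test with $\chi_\varepsilon\varphi$. Here $\chi_\varepsilon\in C_c^\infty(\Omega;[0,1])$ equals one at distance more than $\varepsilon$ from $\partial\Omega$, and $\norm{\nabla\chi_\varepsilon}_1\le C$. The error $\int\rho\varphi\,\bu\cdot\nabla\chi_\varepsilon$ tends to zero because $\bu$ is continuous and vanishes on $\partial\Omega$. The general case follows by density, since $W^{1,1}((0,T)\times\Omega)\subset C([0,T];L^1)$.
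\end{proof}

Two special cases will be used. For $\varphi\in W^{1,1}(\Omega)$ and $\bv\in H^1(0,T;V)$,
\begin{gather}
\Big|\int\big(\rho(t+h)-\rho(t)\big)\varphi\Big|\le h\,\sup|\rho\bu|\,\norm{\nabla\varphi}_1,\label{lip}\\
\frac12\frac d{dt}\int\rho|\bv|^2=\int\rho\,(\bv_t+\bu\cdot\nabla\bv)\cdot\bv .\label{square}
\end{gather}

\begin{lemma}\label{lem:flow}
Let $\bu\in C([0,T]\times\overline\Omega)\cap L^1(0,T;C^1(\overline\Omega))$ be solenoidal and zero on $\partial\Omega$. Its flow $X_{t,s}$ from time $s$ to time $t$ is a measure-preserving homeomorphism of $\overline\Omega$ with Lipschitz constant at most $e^{|\Lambda(t)-\Lambda(s)|}$. Write $X_t=X_{t,0}$. Then every transport pair $(\tilde\rho,\tilde\bu)$ satisfies, for $\varphi\in C_c^1(\Omega)$,
\begin{equation}\label{dual}
\int\tilde\rho(t)\varphi=\int\tilde\rho(0)\,\varphi\circ X_t+\int_0^t\!\!\int\tilde\rho\,(\tilde\bu-\bu)\cdot\nabla(\varphi\circ X_{t,s})\,d\bx\,ds .
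\end{equation}
Moreover, $\rho(t)=\rho_0\circ X_t^{-1}$ is the only density with initial value $\rho_0$ for which $(\rho,\bu)$ is a transport pair.
\end{lemma}

\begin{proof}
Extend $\bu$ by zero and apply the Cauchy--Lipschitz and Liouville theorems. The function $\psi(s,\bx)=\varphi(X_{t,s}(\bx))$ is Lipschitz and constant on trajectories, so $\psi_s+\bu\cdot\nabla\psi=0$ a.e. Inserting it in \eqref{T} gives \eqref{dual}, and the choice $\tilde\bu=\bu$ gives uniqueness. Conversely, $\rho_0\circ X_t^{-1}$ solves the transport equation, as one sees by differentiating $\int\rho_0\,\varphi\circ X_t$.
\end{proof}

\section{Uniform-in-time estimates and global well-posedness}

Put $\ba=\bu_t+\bu\cdot\nabla\bu+\nabla f$. The momentum equation says that, for $\bv\in V$,
\begin{equation}\label{M}
\int\rho\,\ba\cdot\bv+\nu\int\nabla\bu:\nabla\bv=0 .
\end{equation}
If $(\rho,\bu)$ and $(\tilde\rho,\tilde\bu)$ both satisfy \eqref{M} for a given $\bv$, subtraction shows that $U=\tilde\bu-\bu$ satisfies
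\begin{equation}\label{diff}
\int\rho\,(U_t+\bu\cdot\nabla U)\cdot\bv+\nu\int\nabla U:\nabla\bv
=-\int\rho\,(U\cdot\nabla\tilde\bu)\cdot\bv-\int(\tilde\rho-\rho)\,\tilde\ba\cdot\bv .
\end{equation}
Also, \eqref{T} with $\varphi=\frac12|\bu|^2+f$ reads $E'=\int\rho\,\ba\cdot\bu$. So whenever \eqref{M} holds for $\bv=\bu$,
\begin{equation}\label{energy}
E'=-\nu\norm{\nabla\bu}^2,\qquad\text{and hence}\qquad\norm{\bu(t)}^2+\int_0^t\norm{\nabla\bu}^2\le K .
\end{equation}

\begin{lemma}\label{lem:ode}
For each $n$ there is $\bu\in W^{2,\infty}_{\rm loc}([0,\infty);V_n)$ with $\bu(0)=P_n\bu_0$ such that \eqref{M} holds for all $\bv\in V_n$, where $\rho=\rho_0\circ X_t^{-1}$ and $X_t$ is the flow of $\bu$.
\end{lemma}

\begin{proof}
Extend $\be_j$, $\nabla\be_j$ and $\nabla f$ separately to bounded Lipschitz functions on $\R^2$. For $(X,c)\in C(\overline\Omega;\R^2)\times\R^n$ let $\bu=\sum_jc_j\be_j$ and $M_{ij}(X)=\int\rho_0\,(\be_i\cdot\be_j)\circ X$. Consider
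\[
\dot X=\bu\circ X,\qquad
\sum_jM_{ij}(X)\,\dot c_j=-\nu\int\nabla\bu:\nabla\be_i-\int\rho_0\,\big[(\bu\cdot\nabla\bu+\nabla f)\cdot\be_i\big]\circ X .
\]
This autonomous system is locally Lipschitz on the open set where $M(X)>\frac12\alpha_1I$. Picard's theorem gives a local solution starting from $X=\mathrm{id}$ and $\bu=P_n\bu_0$.

By the first equation, $X$ is the flow of $\bu$, so $\int\rho_0\,\varphi\circ X=\int\rho\varphi$. Hence the second equation is \eqref{M}, and $M(X)\ge\alpha_1I$. By \eqref{energy}, $c$ is bounded, and then so is $(\dot X,\dot c)$. The solution is therefore global. Finally, $\dot c$ is a locally Lipschitz function of $(X,c)$, so it is locally Lipschitz in time.
\end{proof}

\begin{lemma}\label{lem:Z}
The approximations of Lemma~\ref{lem:ode} satisfy \eqref{tame}, with $K$ independent of $n$.
\end{lemma}

\begin{proof}
Write
\[
\bw=\bu_t,\qquad G=\norm{\nabla\bu},\qquad D=\norm{\nabla\bw},\qquad Z=N^2=1+\int\rho|\bw|^2+G^4 .
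\]
Since $\norm\bu\le K$, we have $G^2\le\norm\bu\norm{\Delta\bu}\le K\norm\bu_{H^2}$ and
\[
\norm{\bu\cdot\nabla\bu}\le\norm\bu_4\norm{\nabla\bu}_4\le KG\norm\bu_{H^2}^{1/2}.
\]
Taking $\bv=A\bu$ in \eqref{M} gives $\norm\bu_{H^2}\le C\norm\ba\le C(1+\norm\bw)+KG\norm\bu_{H^2}^{1/2}$. Taking $\bv=\bw$ gives $\norm\bw\le C(1+\norm{\Delta\bu}+\norm{\bu\cdot\nabla\bu})$. Therefore
\begin{equation}\label{equiv}
\norm\bu_{H^2}\le KN,\qquad N\le K(1+\norm\bu_{H^2}).
\end{equation}
By Lemma~\ref{lem:GN}, it follows that
\[
\norm\bu_4^2\le KG,\quad\norm\bu_8^2\le KG^{3/2},\quad\norm\bu_\infty^2\le KN,\quad\norm{\nabla\bu}_4^2\le KGN,\quad\norm\bw_4^2\le KND .
\]

Apply \eqref{diff} with $(\tilde\rho,\tilde\bu)=(\rho,\bu)(t+h)$ and $\bv=\bw(t)$. Divide by $h$ and let $h\to0$. As $\ba$ is continuous in time with values in $W^{1,\infty}$, formulas \eqref{T} and \eqref{square} give, for a.e.\ $t$,
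\[
\frac12\frac d{dt}\int\rho|\bw|^2+\nu D^2=-\int\rho\,(\bw\cdot\nabla\bu)\cdot\bw-\int\rho\,\bu\cdot\nabla(\ba\cdot\bw).
\]
We have $|\ba|\le|\bw|+|\bu||\nabla\bu|+C$ and $|\nabla\ba|\le|\nabla\bw|+|\nabla\bu|^2+|\bu||\nabla^2\bu|+C$. So the right-hand side is bounded by a constant times the sum of the following six integrals:
\begin{alignat*}{2}
\textstyle\int|\nabla\bu||\bw|^2&\le G\norm\bw_4^2&&\le K(GN)D,\\
\textstyle\int|\bu|^2|\nabla\bu||\nabla\bw|&\le\norm\bu_\infty^2GD&&\le K(GN)D,\\
\textstyle\int|\bu|(|\bw|+|\nabla\bw|)&\le CGD&&\le K(GN)D,\\
\textstyle\int|\bu||\bw||\nabla\bw|&\le\norm\bu_4\norm\bw_4D&&\le K(GN)^{1/2}D^{3/2},\\
\textstyle\int|\bu||\nabla\bu|^2|\bw|&\le\norm\bu_\infty G\norm{\nabla\bu}_4\norm\bw_4&&\le K(GN)^{3/2}D^{1/2},\\
\textstyle\int|\bu|^2|\nabla^2\bu||\bw|&\le\norm\bu_8^2\norm{\nabla^2\bu}\norm\bw_4&&\le K(GN)^{3/2}D^{1/2}.
\end{alignat*}
The remaining part of $Z$ satisfies $(G^4)'\le4G^3D\le4(GN)D$. Each bound is homogeneous of degree two in $(GN,D)$ and of degree less than two in $D$. Young's inequality gives
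\[
Z'+\nu D^2\le KG^2Z .
\]
By \eqref{energy} and Gronwall's lemma, $Z(t)+\nu\int_0^tD^2\le KZ(0)$. Now \eqref{equiv} yields \eqref{tame}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gwp}}

\emph{Passage to the limit.}
Denote the approximations by $(\rho_n,\bu_n)$. By Lemma~\ref{lem:Z}, the $\bu_n$ are bounded in $H^2$ and uniformly Lipschitz in time with values in $L^2$. The $\rho_n$ are bounded in $L^\infty$ and, by \eqref{lip}, uniformly Lipschitz in time with values in $(H^1)'$. The embeddings $H^2\subset W^{1,4}$ and $L^2\subset(H^1)'$ are compact. The Arzel\`a--Ascoli theorem thus gives a subsequence such that, for all $T$,
\begin{gather*}
\bu_n\to\bu\ \text{ in }C([0,T];W^{1,4}),\qquad\rho_n\to\rho\ \text{ in }C([0,T];(H^1)'),\\
\partial_t\bu_n\rightharpoonup\bu_t\ \text{ in }L^2(0,T;V).
\end{gather*}
The limit has the prescribed initial data and density bounds, and it satisfies \eqref{tame}. It is a transport pair because $\bu_n\to\bu$ uniformly.

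Since $\norm{\bv\cdot\nabla\bv}_{H^1}\le C\norm\bv_{H^2}^2$, we have $\ba_n\cdot\be_j\rightharpoonup\ba\cdot\be_j$ in $L^2(0,T;H^1)$. This is dual to the strong convergence of $\rho_n$ in $(H^1)'$, so \eqref{M} passes to the limit for $\bv=\be_j$. By density it holds for a.e.\ $t$ and all $\bv\in V$. Lemma~\ref{lem:stokes} supplies the pressure, and we have a solution.

\emph{Bounds and transport.}
By \eqref{tame},
\begin{equation}\label{abound}
\norm\ba\le C_0,\qquad\norm\ba_{H^1}\le C_0(1+\norm{\nabla\bu_t}).
\end{equation}
Lemma~\ref{lem:stokes} with $\mathbf F=-\rho\ba$ gives $\norm{\nabla\Pi}\le C_0$ and
\begin{equation}\label{W2p}
\norm\bu_{W^{2,p}}\le C\norm\ba_p\le C\norm\ba_{H^1}\qquad(2<p<\infty).
\end{equation}
This proves the first bound in (3). Lemma~\ref{lem:GN} gives $\norm\bu_{W^{1,p}}^p\le C_0\norm{\nabla\bu}^2$, which with \eqref{energy} completes \eqref{uniform}. The same lemma and H\"older's inequality give
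\[
\Lambda(T)\le CT^{1/2}\Big(\int_0^T\norm{\nabla\bu}^2\Big)^{\theta/2}\Big(\int_0^T\norm\bu_{W^{2,p}}^2\Big)^{(1-\theta)/2}\le C_0(1+T)^{1-\theta/2}.
\]
The exponent $1-\theta/2$ decreases to $3/4$ as $p\to\infty$. Choosing it below $\beta$ proves both assertions on $\Lambda$.

By \eqref{W2p}, $\bu\in L^1(0,T;C^1(\overline\Omega))$, so Lemma~\ref{lem:flow} gives $\rho(t)=\rho_0\circ X_t^{-1}$. The chain rule gives the bound on $\nabla\rho$. The density is bounded and weakly continuous with constant $L^2$ norm. It is therefore continuous in $L^p$ for all $p<\infty$. This proves (1) and (3).

\emph{Continuity in time.}
For $0<h\le1$ let $\bw_h(t)=h^{-1}(\bu(t+h)-\bu(t))$. These functions lie in $H^1_{\rm loc}([0,\infty);V)$. As averages of $\bu_t$, they are bounded in $L^2(0,\infty;V)$ and converge there to $\bu_t$ as $h\to0$.

Apply \eqref{diff} to the time shift by $h$, divide by $h$, and bound the last term by \eqref{lip}. For a.e.\ $t$ and all $\bv\in V$ we obtain
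\[
\Big|\int\rho\,(\partial_t\bw_h+\bu\cdot\nabla\bw_h)\cdot\bv\Big|\le R_h\norm{\nabla\bv},\qquad
R_h=C_0\big(\norm{\nabla\bw_h}+\norm{\ba(t+h)}_{H^1}\big).
\]
By \eqref{abound}, $\norm{R_h}_{L^2(I)}\le C_0$ on every closed interval $I\subset[0,\infty)$ of length one. The expression inside the absolute value is linear in $\bw_h$. So for $\bv=\bw_h-\bw_k$, and also for $\bv=\bw_h$, formula \eqref{square} gives
\begin{equation}\label{trace}
\alpha_1\sup_I\norm\bv^2\le\int_I\!\int\rho|\bv|^2+2\int_I(R_h+R_k)\norm{\nabla\bv}\le C_0\norm\bv_{L^2(I;V)} .
\end{equation}
The first choice shows that $\bw_h$ is Cauchy in $C(I;L^2)$ as $h\to0$. Hence $\bu_t\in C([0,\infty);L^2)$. The second choice then gives
\begin{equation}\label{utdecay}
\norm{\bu_t(t)}^2\le C_0\norm{\bu_t}_{L^2(t,t+1;V)}\longrightarrow0\qquad(t\to\infty).
\end{equation}
Now $\ba$ and $\rho\ba$ are continuous in $L^2$. By Lemma~\ref{lem:stokes}, $\bu$ is continuous in $H^2$ and $\nabla\Pi$ in $L^2$. This proves (2). Uniqueness is proved next. \qed

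\subsection{Proof of Proposition~\ref{prop:dep} and of uniqueness}

Every solution has $\ba\in L^2(0,T;H^1)$, and hence $\bu\in L^2(0,T;C^1(\overline\Omega))$ by \eqref{W2p}. For the moment, let $C_T$ depend on these norms of the two solutions. Apply \eqref{dual} to both densities and subtract. Since $\norm{\nabla(\varphi\circ X_{t,s})}_{4/3}\le e^{\Lambda(T)}\norm{\nabla\varphi}_{4/3}$, we get
\[
\norm{d(t)}_{W^{-1,4}}\le C_T\Big(\norm{d(0)}_{W^{-1,4}}+\int_0^t\norm U_4\,ds\Big).
\]
Thus $\norm{d(t)}_{W^{-1,4}}^2\le C_TY(t)$, where
\[
Y(t)=\int\rho|U|^2+\nu\int_0^t\norm{\nabla U}^2\,ds+\norm{d(0)}_{W^{-1,4}}^2 .
\]
Take $\bv=U$ in \eqref{diff}. Using \eqref{square} and $\norm{\tilde\ba\cdot U}_{W^{1,4/3}_0}\le C\norm{\tilde\ba}_{H^1}\norm{\nabla U}$, we find
\[
Y'+\nu\norm{\nabla U}^2\le2\norm{\nabla\tilde\bu}_\infty Y+C_TY^{1/2}\norm{\tilde\ba}_{H^1}\norm{\nabla U}.
\]
Hence $Y'\le C_T(\norm{\nabla\tilde\bu}_\infty+\norm{\tilde\ba}_{H^1}^2)Y$, and Gronwall's lemma gives the stated estimate. In particular solutions are unique. Both solutions are therefore the ones constructed above, and \eqref{tame}, \eqref{abound} and \eqref{W2p} make $C_T$ uniform. \qed

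\section{Relaxation to hydrostatic equilibria}\label{sec:relax}

\subsection{Proof of Theorem~\ref{thm:decay}}

By \eqref{uniform}, $\bu\in H^1(0,\infty;V)$, so $\norm{\nabla\bu}\to0$. Interpolation with the $H^2$ bound, together with \eqref{utdecay}, gives (2). The kinetic energy thus tends to zero, and (1) follows from \eqref{energy}.

Let $\br=\rho(\bu_t+\bu\cdot\nabla\bu)$. Then $\norm\br\le C_0(\norm{\bu_t}+\norm{\nabla\bu})$, which tends to zero and is square integrable in time. The momentum equation is
\[
\bq=\nu\Delta\bu-\br,\qquad\text{and}\qquad\bb=\PP\bq .
\]
The field $\Delta\bu$ is bounded in $L^2$ and tends to zero in $H^{-1}$, so it tends weakly to zero in $L^2$. This gives (3), because $L^2\subset H^{-1}$ is compact. Part (4) follows from
\[
\norm\bb\le\norm\bq\le\nu\norm{\Delta\bu}+\norm\br,\qquad\norm\bu_{H^2}\le C\norm{A\bu}\le C(\norm\bb+\norm\br).
\]
For $\psi\in H^2_0$ we have $\nabla^\perp\psi\in V$ and $\langle J,\psi\rangle=\int\bb\cdot\nabla^\perp\psi$. Therefore
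\[
\norm J_{H^{-2}}\le C\norm\bb_{V'}\le C\norm\bq_{H^{-1}}\le C(\norm{\nabla\bu}+\norm\br).
\]
This proves the integral bound in (5). Its two consequences follow by Chebyshev's inequality and by averaging over $[t,2t]$.

For (6), note that $\norm{\bu(t)}\ge(m_T-C_1|t-T|)_+$ and $-E'\ge\nu C_P^{-2}\norm\bu^2$. Integrate over $[T,T+\tau]$ and over $[0,\infty)$. The last assertion uses $(m_T-C_1T)_+\le\norm{\bu_0}$. \qed

\subsection{Proof of Theorem~\ref{thm:hydro}}

The set $\Kr$ is weak-$*$ compact, and its weak-$*$ topology is that of $H^{-1}$. The two constraints defining $\mathcal S$ are weak-$*$ closed. So (1) and (2) follow from Theorem~\ref{thm:decay}(1) and (3).

Part (3) follows from $\norm{\rho(t_n)-\rho_\infty}^2\to\norm{\rho_0}^2-\norm{\rho_\infty}^2$ and the fact that $L^2$ convergence preserves the distribution function. Under the hypothesis of (4), every limit point is a strong one. It therefore lies in $\mathcal S\cap\Rr$, and $\bb\to0$ in $L^2$.

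In (5), the field $g\sigma(0,1)$ is a gradient, so $\partial_1\sigma=0$ in distributions. Thus $\sigma$ is constant on almost every horizontal section.

In (6), $\norm\bu_\infty\le C\norm{\nabla\bu}_\infty$ is integrable in time, so $X_t$ converges uniformly. The maps $X_t$ are onto, measure-preserving and uniformly bi-Lipschitz, and these properties pass to $X_\infty$. For continuous $\varphi$,
\[
\int\rho(t)\varphi=\int\rho_0\,\varphi\circ X_t\longrightarrow\int\rho_0\,\varphi\circ X_\infty .
\]
Hence $\rho(t)\rightharpoonup\rho_0\circ X_\infty^{-1}\in\Rr$. Now apply (3), (4) and Theorem~\ref{thm:gwp}(3).

In (7), the limit set is the decreasing intersection of the compact connected sets $\overline{\rho([T,\infty))}\subset H^{-1}$. The weak closure of a rearrangement class on a finite separable nonatomic measure space is convex \cite{Burton}. Since $\mathcal S$ is cut out of $\Kr$ by linear equations, it is convex. The last assertion follows from (2) and (3). \qed

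\subsection{Proof of Theorem~\ref{thm:lorenz}}

By \ref{A4}, the function $\bx\mapsto|\{f<f(\bx)\}|$ is uniformly distributed on $(0,|\Omega|)$, so $\rs\in\Rr$. A primitive $\Phi$ of the nonincreasing function $\Theta$ is differentiable outside a countable set, whose preimage under $f$ is null. Hence $\rs\nabla f=\nabla(\Phi\circ f)$ and $\rs\in\Hy$.

We use the level-set identity of \cite[Section~4.5]{JW}. For $r\in(\alpha_1,\alpha_2)$, let $c_r$ be the supremum of those $c\in[\min f,\max f]$ with $\Theta(c)>r$, or $\min f$ if there are none. Then $\rs>r$ where $f<c_r$, and $\rs\le r$ where $f>c_r$. For $\sigma\in\Rr$ put
\[
\chi(\bx,r)=\mathbf 1_{\{\sigma(\bx)>r\}}-\mathbf 1_{\{\rs(\bx)>r\}} .
\]
This function has zero mean in $\bx$, and $\chi\,(f-c_r)\ge0$. Integration over $\Omega\times(\alpha_1,\alpha_2)$ gives
\[
\int(\sigma-\rs)f=\iint|\chi|\,|f-c_r|\ge0,\qquad\norm{\sigma-\rs}_1=\iint|\chi| .
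\]
The first identity and \eqref{energy} prove (1) and the equivalence of (c) and (d). The two identities together give, for $\varepsilon>0$,
\[
\norm{\rho(t)-\rs}_1\le\big|\{(\bx,r):|f(\bx)-c_r|<\varepsilon\}\big|+\frac1\varepsilon\int(\rho(t)-\rs)f .
\]
Under (c), the last term vanishes as $t\to\infty$. By \ref{A4} and Fubini's theorem, the first term on the right vanishes as $\varepsilon\to0$. Since the densities are bounded, (c) implies (a). Clearly (a) implies (b), and (b) implies (c) by Theorem~\ref{thm:decay}(1). Finally, (a) makes the orbit precompact in $L^2$, so Theorem~\ref{thm:hydro}(4) gives the last assertion. \qed

\end{document}
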